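# Global well-posedness of the Yang–Mills equation in the temporal gauge for large data in $H^s$, $s>3/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Yang–Mills equation on $\mathbf R^{3+1}$ with compact gauge group is globally well-posed in the temporal gauge for data of any size in $H^s\times H^{s-1}$, $s>3/4$. This is the whole range of Tao's local theory; global existence was known for $s>5/6$. The main new ingredient is a gauge-invariant $L^2_tL^\infty_x$ estimate for the curvature on intervals much longer than the local existence time, which we derive from the energy flux through light cones.

## 1. Introduction

Let $G$ be a compact matrix group, and give its Lie algebra $\mathfrak g$ an invariant inner product. For a connection $A_\alpha:\mathbf R^{3+1}\to\mathfrak g$ put $D_\alpha:=\partial_\alpha+[A_\alpha,\cdot]$ and $F_{\alpha\beta}:=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]$. Greek indices run over $0,\dots,3$ and are raised with $\mathrm{diag}(-1,1,1,1)$; Roman indices run over $1,2,3$. The Yang–Mills equation in the temporal gauge is
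$$D^\alpha F_{\alpha\beta}=0,\qquad A_0=0. \tag{1.1}$$
The data $A[0]:=(A(0),E(0))$, where $E_j:=F_{0j}=\partial_tA_j$, must obey the Gauss constraint
$$D_jE_j=0. \tag{1.2}$$
Our main result is

**Theorem 1.1.** *For every $s>3/4$, equation (1.1) is globally well-posed for arbitrary data in $H^s\times H^{s-1}$ obeying (1.2).*

By this we mean that the local solution (Theorem 8.1 below) extends to $C(\mathbf R;H^s)\cap C^1(\mathbf R;H^{s-1})$ and depends continuously on the data. Its norm on $[-T,T]$ is bounded in terms of $T$ and the norm of the data.

Global existence is due to Eardley and Moncrief [3] for smooth data, and to Klainerman and Machedon [6] for finite energy data; see also Oh [10]. Tao [13] proved local well-posedness for small data when $s>3/4$, and suggested that global well-posedness might hold for $s>7/8$. Oh and Tataru [11] removed the smallness from the local result. Following work of Keel, Roy and Tao [5] on the Maxwell–Klein–Gordon equation, Gavrus [4] proved global well-posedness for $s>5/6$. To our knowledge this is the best previous result.

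Like Gavrus, we smooth the solution by the dynamic Yang–Mills heat flow of Oh [9, 10]. Call a solution *regular* if it lies in $C^\infty_tH^\infty_x$. Let $\mathcal E_k(t)$ be the squared $L^2_x$ norm of its curvature after heat time $k^{-2}$; this measures the energy at frequencies $\lesssim k$. Theorem 1.1 follows from the next gauge-invariant statement.

**Theorem 1.2.** *Let $0<\gamma<1/2$, and let $N$ be a power of $4$ which is large depending only on $\gamma$ and $G$. Let $e(k)$, for dyadic $k\ge N$, satisfy*
$$1\le e(k)\le e(2k)\le 2^\gamma e(k),\qquad e(N)\le N^\gamma .$$
*If a regular solution has $\mathcal E_k(0)\le e(k)$ for all $k\ge N$, then $\mathcal E_k(t)\le 2e(k)$ for all $k\ge N$ and $0\le t\le1$.*

For $H^s$ data one has roughly $e(k)=k^{2-2s}$. The local theory applies on intervals of length $1/e$, and on each of these $\mathcal E_k$ changes by a relative amount $(e/k)^{1/2}$. Adding up these changes requires $e^3\ll k$, that is, $s>5/6$.

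To go further we show that waves of frequency $k$ disperse for the much longer time $k/e^2$, even though the low frequencies are strongly nonlinear. We use the representation formula on light cones of [3], in the covariant form of Klainerman and Rodnianski [8]. Its error term involves angular derivatives of parallel transport along the cone, and the flux bound alone is too weak to control them. However, the field equation writes the relevant curvature component as a derivative along the generators plus integrable terms. The idea of such a renormalization comes from [7], where it is used for the Einstein equations on short cones. Here it must work on long cones, with large curvature and with the source created by the heat flow.

We then bound the changes of energy and flux by a truncated normal form (cf. [1, 12]), and close the two estimates together. Long-time Strichartz estimates were combined with almost conservation laws by Dodson, for instance for the radial cubic wave equation [2].

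Both estimates require $e^2\ll k$, which is the condition $s>3/4$. We make no claim about the remaining subcritical range $1/2<s\le3/4$.

## 2. Notation

The letters $k,\lambda,\mu,m,M$ denote powers of two. The $P_\lambda$ are Littlewood–Paley projections, with $P_1$ containing all low frequencies. We write $D$ for the spatial covariant gradient and $\Delta_A:=D_\ell D_\ell$. We fix $\gamma$, put $c_0:=\frac12(\frac12-\gamma)$, and fix $0<\delta\ll c_0$. Constants in $\lesssim$ may depend on $G,\gamma,\delta$.

Every regular solution extends to a regular solution of the dynamic heat flow
$$F_{\tau\alpha}=D_\ell F_{\ell\alpha},\qquad 0\le\tau\le1,$$
uniquely up to gauge transformations (see [10] and [4, §5]). The *tension* $w_\beta:=D^\alpha F_{\alpha\beta}$ vanishes at $\tau=0$. The Bianchi identity gives
$$[D_\tau-\Delta_A,D_\alpha]\phi=2[F_{\alpha\ell},D_\ell\phi],\qquad (D_\tau-\Delta_A)F_{\alpha\beta}=2[F_{\alpha\ell},F_{\ell\beta}], \tag{2.1}$$
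$$(D_\tau-\Delta_A)w_\beta=2[w_\ell,F_{\ell\beta}]+Q_\beta,\qquad Q_\beta:=4[F^\alpha{}_\ell,D_\alpha F_{\ell\beta}]+2[F^\alpha{}_\ell,D_\beta F_{\alpha\ell}]. \tag{2.2}$$
Put $B:=(F_{23},F_{31},F_{12})$, $\mathbf F:=E+iB$ and $|F|:=|\mathbf F|$. Then
$$D_t\mathbf F=i\,\mathrm{curl}_A\mathbf F-\vec w,\qquad \mathrm{div}_A\mathbf F=-w_0. \tag{2.3}$$
In particular $D_tF=O(|DF|+|w|)$. We write
$$F^{(k)}:=F|_{\tau=k^{-2}},\qquad \mathcal E_k(t):=\|F^{(k)}(t)\|_2^2,\qquad y_k(t):=\|F^{(k)}(t)\|_\infty .$$

Given $x_0$, let $x-x_0=r\omega$ with $|\omega|=1$, and let $S_r$ be the sphere of radius $r$ about $x_0$. The backward cones $C=\{t+r=u\}$ have generator $L:=\partial_r-\partial_t$, and their tangent spaces are spanned by $Z_j:=\partial_j-\omega_j\partial_t$. The Hermitian matrix $\Pi:=1-i\omega\times$ has eigenvalues $0,1,2$, and
$$F(L,\partial_j)=-\mathrm{Re}(\Pi\mathbf F)_j,\qquad \omega\cdot\mathbf F=\omega\cdot\Pi\mathbf F .$$
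If $\chi$ is the indicator of $\{t+r<u\}$ and $I=[t_0,t_1]$, then (2.3) gives
$$\int\chi|F|^2dx\,\Big|_{t_0}^{t_1}+\int_I\int_{S_{u-t}}\langle\Pi\mathbf F,\mathbf F\rangle\,dS\,dt=-2\int_I\int\chi\langle E,\vec w\rangle\,dx\,dt. \tag{2.4}$$
The same holds with $\chi=1$ and no second term. The second term is the *flux*, and is comparable to $\|\Pi\mathbf F\|^2_{L^2(C)}$. Let $\Phi_k(I)$ be its supremum over all $x_0,u$ at $\tau=k^{-2}$.

## 3. Preliminary reductions

In this section we reduce Theorem 1.2 to two estimates. For $k\ge\sqrt N$ put $k^*:=\max(k,N)$ and $T_k:=k/k^*$, and set $e(k):=e(N)$ for $k<N$. Thus $T_k$ is nondecreasing, and $e(k)\le (k^*)^\gamma\le k^{2\gamma}$.

Let $0\le t_*\le1$. We make the bootstrap assumptions
$$\mathcal E_k(t)\le10e(k)\qquad(k\ge N,\ 0\le t\le t_*), \tag{3.1}$$
$$\Phi_k(I)\le10e(k),\qquad \|y_k\|_{L^2(I)}\le k^{1+\delta}e(k)^{1/2}, \tag{3.2}$$
the latter for all $k\ge\sqrt N$ and all intervals $I\subset[0,t_*]$ with $|I|\le T_k$. For the same $k,I$, and for $\chi$ as in (2.4), we shall prove
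$$\Big|\int_I\int\chi\langle E,\vec w\rangle\big|_{\tau=k^{-2}}\,dx\,dt\Big|\lesssim k^{-c_0/2}e(k), \tag{3.3}$$
$$\|y_k\|_{L^2(I)}\lesssim(\log k)^{1/2}\,k\,e(k)^{1/2}. \tag{3.4}$$

These imply Theorem 1.2. For $k\ge N$ we have $T_k=1$, so (2.4) and (3.3) give $\mathcal E_k(t)\le2e(k)$. Lemma 4.1(i) below then gives $\mathcal E_k(t)\le4e(k)$ for $\sqrt N\le k<N$, and a second use of (2.4) gives $\Phi_k(I)\le5e(k)$. Also (3.4) improves the last bound in (3.2) when $N$ is large. The assumptions hold for $t_*=0$. Since the solution is regular, the quantities in them are continuous in $t_*$, uniformly in $k$. Hence they hold for $t_*=1$.

When proving (3.3) or (3.4) at frequency $k$, we write $X\lessapprox Y$ for $X\lesssim(km)^{C\delta}Y$, with $C$ an absolute constant. Here $m$ is the ratio to $k$ of a higher frequency under consideration, and $m=1$ if there is none. Sums over $m$ will converge geometrically, so the factor $m^{C\delta}$ is harmless.

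## 4. Parabolic estimates

Let $\Gamma_k(x):=k^3\langle kx\rangle^{-20}$ and $J_k:=[4k^{-2},16k^{-2}]$, and define
$$f_k:=\Gamma_k*|F^{(k)}|,\qquad W_k:=\sum_{k'\ge k}\frac1{k'}\,\Gamma_k*f_{k'}^2 .$$
These functions vary slowly at scale $1/k$, so they obey Bernstein's inequalities and trace inequalities on spheres at that scale. Let $S(\tau,\tau')$ be the propagator of $D_\tau-\Delta_A$ at a fixed time $t$. It acts only on the $\mathfrak g$-index of a tensor.

**Lemma 4.1.** *Suppose that $\mathcal E_k(t)\le10e(k)$ for $k\ge N$. Then the following hold for $0\le\tau'<\tau\le1/N$.*

(i) $\int_0^{1/N}\|F\|_\infty\,d\tau\lesssim N^{-c_0}$, *and* $\mathcal E_k\le2\mathcal E_N$ *for* $\sqrt N\le k\le N$.

(ii) $|S(\tau,\tau')\phi|+(\tau-\tau')^{1/2}|DS(\tau,\tau')\phi|\lesssim e^{C(\tau-\tau')\Delta}|\phi|$.

(iii) *If $\tau\in J_k$, then $|D^jF|\lesssim_jk^jf_k$ and $|w|+k^{-1}|Dw|\lesssim W_k$.*

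**Proof.** By (2.1) and Kato's inequality,
$$|F(\tau)|\le\exp\Big(C\int_{\tau'}^\tau\|F\|_\infty\Big)e^{(\tau-\tau')\Delta}|F(\tau')|.$$
As long as $\int_0^\tau\|F\|_\infty\le1$, this gives $\|F\|_\infty\lesssim k^{3/2}e(k)^{1/2}\le k^{3/2+\gamma}$ on $J_k$. Summing over $k\ge4\sqrt N$, we obtain (i) by continuity in $\tau$.

The first bound in (ii) is Kato's inequality. For the second, let $v=S(\tau,\tau')\phi$ and $\Theta=|v|^2+(\tau-\tau')|Dv|^2$. By (2.1), $(\partial_\tau-\Delta)\Theta\le C\|F\|_\infty\Theta$. Hence $(\tau-\tau')|Dv|^2\lesssim e^{(\tau-\tau')\Delta}|\phi|^2$. Apply this on the second half of $[\tau',\tau]$, apply the first bound on the first half, and use Minkowski's inequality.

By (2.1), $(D_\tau-\Delta_A)D^jF=O(\sum_i|D^iF||D^{j-i}F|)$. Since $f_k\lesssim k^2$, the first claim of (iii) follows by induction from (ii) and Duhamel's formula, started at successively later times in $(k^{-2},4k^{-2})$. By (2.2), (2.3) and (i),
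$$|w(\tau)|\lesssim\int_0^\tau e^{(\tau-\tau')\Delta}(|F||DF|)\,d\tau'\lesssim W_k .$$
The bound on $Dw$ follows in the same way from (ii). The extra source $O(|F||w|)$ is summable over the intervals $J_{k'}$ by (i). ∎

We have $\|f_k\|_2\lesssim e(k)^{1/2}$, $\|f_k\|_\infty\lesssim y_k$ and $\|f_k^2\|_{4/3}\le\|f_k\|_2^{3/2}\|f_k\|_\infty^{1/2}$. Since $\gamma+\delta<1/2$, (3.2) gives, for $|I|\le T_k$,
$$\|W_k\|_{L^\infty_tL^1_x}\lesssim k^{-1}e(k),\qquad \|W_k\|_{L^4_t(I)L^{4/3}_x}\lesssim k^{\delta-1/2}e(k). \tag{4.1}$$

## 5. The energy increment: Proof of (3.3)

We begin with a normal form for the flat Maxwell system. Say that a trilinear form has *size* $b$ if it is bounded by $b$ times the $L^\infty$ norm of any one argument and the $L^2$ norms of the other two.

**Lemma 5.1.** *Let $\mathcal T(\Psi_0,\Psi_1,\Psi_2)=\int c^{ijln}\Psi_{0i}\Psi_{1j}\partial_n\Psi_{2l}\,dx$, where the constant tensor $c$ is $SO(3)$-invariant. Let $\Psi_j$ be $\mathbf C^3$-valued fields of frequency $\lambda_j$, and put*
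$$\mathcal N_j:=(\partial_t\Psi_j\mp_ji\,\mathrm{curl}\,\Psi_j,\ \mathrm{div}\,\Psi_j)$$
*for any choice of signs. Let $\mu=\min_j\lambda_j$ and $m\ge1$. Then*
$$\lambda_2^{-1}\mathcal T=\mathcal T'+\partial_t\mathcal T''+\sum_j\mathcal T_j,$$
*where $\mathcal T',\mathcal T''$ are trilinear forms in $\Psi_0,\Psi_1,\Psi_2$, and $\mathcal T_j$ is such a form with $\mathcal N_j$ in place of $\Psi_j$. The form $\mathcal T'$ has size $O((m/\mu)^{1/2})$. The others have size $O((m\mu)^{-1/2})$, and have norm $O(\mu^{1/2}\log(2\mu))$ on $L^2\times L^2\times L^2$.*

**Proof.** If $\mu\le m$, take $\mathcal T'=\lambda_2^{-1}\mathcal T$. Otherwise write
$$\Psi_j=\Psi_j^++\Psi_j^-+\nabla\Delta^{-1}\mathrm{div}\,\Psi_j,\qquad \mathrm{curl}\,\Psi^\pm_j=\pm|\nabla|\Psi^\pm_j .$$
Terms with a longitudinal factor go into the $\mathcal T_j$. They gain $\mu^{-1}$, so they are acceptable by Hölder and Bernstein.

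Each remaining term has a smooth symbol $p$ of order zero on $\xi_0+\xi_1+\xi_2=0$, and an associated phase $\Omega=\pm|\xi_0|\pm|\xi_1|\pm|\xi_2|$. The symbol vanishes when the $\xi_j$ lie on a line. Indeed, rotation by $\pi$ about that line preserves $c$ and $\xi_2$, but reverses all three transverse polarizations.

Label the frequencies so that $|\xi_a|\sim\mu$ and $|\xi_b|\sim|\xi_c|\sim\lambda$. Make a Whitney decomposition in the angle $\theta$ between the lines spanned by $\xi_a$ and $\xi_b$, stopping at $\theta_0=(m/\mu)^{1/2}$. On each piece, all three frequencies lie within angle $O(\theta)$ of a common axis. For fixed $\theta$, the resulting sectors have bounded overlap.

On such a piece use the variables $\xi_a^\parallel/\mu$, $\xi_a^\perp/(\theta\mu)$, $\xi_b^\parallel/\lambda$, $\xi_b^\perp/(\theta\lambda)$. In these variables $p=O(\theta)$ with all derivatives. The product of the four expressions $|\xi_a|\pm|\xi_b|\pm|\xi_c|$ is $-4|\xi_a\wedge\xi_b|^2$, which has magnitude $\sim(\theta\mu\lambda)^2$ when $\theta>\theta_0$. Two of the four are $O(\mu)$ and two are $O(\lambda)$, with all derivatives. Hence $p/\Omega=O(1/(\mu\theta))$, with all derivatives.

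Put the pieces with $\theta=\theta_0$ into $\mathcal T'$. Let $\mathcal T''$ have symbol $p/(i\Omega)$ on the other pieces. Differentiating $\mathcal T''$ in time returns $p$, together with terms of the form $\mathcal T_j$.

Finally, expand the symbol on each piece in a Fourier series, and sum over sectors in $\ell^\infty\times\ell^2\times\ell^2$. Sector projections are uniformly bounded on $L^\infty$, so we get the sizes $\theta_0$ and $\sum_{\theta>\theta_0}(\mu\theta)^{-1}\lesssim(m\mu)^{-1/2}$. Bernstein's inequality on the sector of $\xi_a$ costs $\mu^{3/2}\theta$, which gives the last claim. ∎

We now prove (3.3). Choose a dyadic $\Lambda$ with $k^*\le\Lambda^2<4k^*$, and rescale the solution so that frequency $\Lambda$ becomes $1$. Put
$$K:=k/\Lambda\ge1,\qquad \varepsilon^2:=e(k)/\Lambda\le k^{-2c_0}.$$
Then $|I|\lesssim K$ and $\Phi_K(I)\lesssim\varepsilon^2$. For $\lambda\ge1$,
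$$\mathcal E_\lambda^{1/2}\lesssim\varepsilon\langle\lambda/K\rangle^{\gamma/2},\qquad \|y_\lambda\|_{L^2(I)}\lessapprox\varepsilon(\lambda K)^{1/2}\langle\lambda/K\rangle^{(1+\gamma)/2}. \tag{5.1}$$
Here, for $\lambda<K$, we have covered $I$ by $O(K/\lambda)$ intervals on which (3.2) applies. It suffices to show that
$$\Big|\int_I\int\chi\langle E,\vec w\rangle(\tau_0)\Big|\lessapprox\varepsilon^3,\qquad\tau_0:=K^{-2}. \tag{5.2}$$

**Local gauges.** Let $\sum\psi^3=1$, where $\psi$ runs over the lattice translates of a spacetime bump function. On a cube containing the support of $\psi$, for $t\in I$, choose a gauge with $A_\tau=0$. At $\tau=1$ impose also $A_0=0$, and the radial gauge at one time. By Lemma 4.1, $A(1)$ and all its spatial derivatives are $O(1)$ on the cube.

Let $\tau\in J_M$, where $M=mK$ and $m\ge4$. These intervals cover $(0,\tau_0]$. Define
$$z^M_\mu(t):=\sum_{\mu\le\lambda\le M}\frac{y_\lambda(t)}\lambda\quad(\mu\le M),\qquad z^M_\mu:=\frac{y_M}\mu\quad(\mu>M),\qquad h:=1+z_1^M.$$
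Then $h\lesssim M$, and by (5.1),
$$\|h\|_{L^2(I)}\lessapprox K^{1/2}m^{\gamma/2},\qquad \|\mu z_\mu^M\|_{L^2(I)}\lessapprox\varepsilon m^{\gamma/2}(\mu K)^{1/2}\langle\mu/K\rangle^{1/2}. \tag{5.3}$$
Integrate $\partial_\tau A_\alpha=D_\ell F_{\ell\alpha}$ from $\tau=1$, using Lemma 4.1 and induction on $j$. On the cube, for $1\le\mu\le K$, this gives
$$\|A(\tau)\|_3\lesssim1,\quad|\nabla^jA(\tau)|\lesssim M^jh,\quad|\nabla^jA(\mu^{-2})|\lesssim\mu^jh,\quad|A(\tau)-A(\mu^{-2})|\lesssim z_\mu^M. \tag{5.4}$$
In particular $|\nabla^jF(\tau)|\lesssim M^jf_M$.

We also claim that, for scalar $\varphi\in BV$ supported in the cube and $\mu\ge1$,
$$\Big|\int F(\tau)\varphi\,dx\Big|\lesssim z_\mu^M\big(\mu\|\varphi\|_1+\|\nabla\varphi\|_1\big). \tag{5.5}$$
This is clear if $\mu\ge M/4$. Otherwise write
$$F(\tau)=F^{(\mu)}-\int_\tau^{\mu^{-2}}\big(D_\ell D_\ell F+O(|F|^2)\big)\,d\tau'$$
and integrate by parts once in $x$. We have $\|\varphi\|_{3/2}\lesssim\|\nabla\varphi\|_1$, $\|A\|_3\lesssim1$ and $\|f_\lambda\|_3\lesssim\lambda$. So the interval $J_\lambda$ contributes $O(\lambda^{-1}y_\lambda\|\nabla\varphi\|_1)$, and (5.5) follows.

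**The main term.** Use (2.3) to eliminate $D_tF$ from (2.2). Then
$$(\partial_\tau-\Delta)(\psi^2\vec w)=\mathcal Q(\psi\mathbf F,\nabla(\psi\mathbf F))+\mathrm{div}\,O(h|w|)+O(Mh|w|+h|F|^2),$$
where $\mathcal Q$ is an $SO(3)$-equivariant real-bilinear form with constant coefficients. Apply Duhamel's formula and pair with $\chi\psi E(\tau_0)$, which is $O(y_K)$. By (4.1), the error terms, summed over all cubes, contribute
$$\lesssim\sum_mM^{-2}\varepsilon^2m^\gamma\int_Ih\,y_K\,dt\lessapprox\varepsilon^3 .$$

For the main term, put
$$\Psi_0:=e^{(\tau_0-\tau)\Delta}(\chi\psi\mathbf F(\tau_0)),\qquad\Psi_1=\Psi_2:=\psi\mathbf F(\tau).$$
After taking components in $\mathfrak g$ and conjugates, we have finitely many forms $\mathcal T$ as in Lemma 5.1. Since $|J_M|\sim M^{-2}$ and $\gamma<1/2$, it is enough to prove, for each $\tau\in J_M$, that
$$M^{-1}\Big|\sum_\psi\int_I\mathcal T(\Psi_0,\Psi_1,\Psi_2)\,dt\Big|\lessapprox\varepsilon^3Km^{\gamma+1/2}. \tag{5.6}$$

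Decompose $\Psi_j$ into frequencies $\lambda_j$. The bounds on $\nabla^jF$ show that $\lambda_1>Mk^\delta$ and $\lambda_2>Mk^\delta$ contribute negligibly. So does $\lambda_0\gg Kk^\delta$: this is excluded by the frequency constraint if $m=4$, and is damped by the heat factor if $m\ge8$. There remain logarithmically many triples, all with $\mu=\min_j\lambda_j\lessapprox K$.

Fix a triple and an index $a$ with $\lambda_a=\mu$. At each time, $L^2_x$ norms below are square-summed over the cubes, and $L^\infty_x$ norms are maximized over them. Put $X_0:=1$ and $X_1=X_2:=m^{\gamma/2}$, so that $X_0X_1X_2=m^\gamma$.

Apply (5.5) with $\varphi$ equal to $\psi$, or $\chi\psi$, times the kernel of $P_\lambda$. For $j=0$ we use $4K$ in place of $M$. The jump of $\chi$ contributes $O(\lambda)$ to $\|\nabla\varphi\|_1$. By (5.3) we obtain
$$\|\Psi_j\|_{L^\infty_tL^2_x}\lesssim\varepsilon X_j,\quad\|P_\mu\Psi_a\|_{L^2_tL^\infty_x}\lessapprox\varepsilon X_a(\mu K)^{1/2},\quad\|P_{\lambda_j}\Psi_j\|_{L^2_tL^\infty_x}\lessapprox\varepsilon X_jKm. \tag{5.7}$$

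By (2.3), $\mathcal N_j=\mathcal N_j^1+\mathcal N_j^2$, as follows. The term $\mathcal N_j^1$ has the form $(\partial\psi+\psi A)F$, and $\mathcal N_j^2$ has the form $\psi w$. For $j=0$ both are multiplied by $\chi$, the term $\mathcal N_0^2$ also contains $O(\psi\Pi\mathbf F)$ times surface measure on the cone, and the heat operator is applied to both. From (5.3), (4.1), Bernstein's inequality, the flux bound and the trace inequality,
$$\|\mathcal N_j^1\|_{L^2_{t,x}}\lessapprox\varepsilon X_jK^{1/2}m^{\gamma/2},\qquad\|P_\lambda\mathcal N_j^2\|_{L^2_{t,x}}\lessapprox\varepsilon X_j\lambda^{1/2}\langle\lambda/K\rangle^{1/4}. \tag{5.8}$$

We apply Lemma 5.1 with this $m$, and list the contributions after removing the common factor $\varepsilon^3m^\gamma$. Unspecified factors are placed in $L^\infty_tL^2_x$.

1. For $\mathcal T'$, place $\Psi_a$ in $L^1_tL^\infty_x$. This gives $(m/\mu)^{1/2}K^{1/2}(\mu K)^{1/2}=Km^{1/2}$.
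2. The boundary values of $\mathcal T''$ give $\mu^{1/2}\lessapprox K$.
3. For $\mathcal T_j$ with $j\ne a$, place $\mathcal N_j$ in $L^2_{t,x}$ and $\Psi_a$ in $L^2_tL^\infty_x$. This gives $(m\mu)^{-1/2}K^{1/2}m^{3/4}(\mu K)^{1/2}=Km^{1/4}$.
4. For $\mathcal N_a^2$, use (5.8) and place one other factor in $L^2_tL^\infty_x$. This gives $(m\mu)^{-1/2}\mu^{1/2}Km=Km^{1/2}$.
5. For $\mathcal N^1_a$, let $\mu'=\min(\mu,K)$, and first replace $A$ by $A(\mu'^{-2})$. By (5.4) the coefficient may be absorbed into $\varphi$ in (5.5), at the cost of a factor $h$. The $L^1_tL^\infty_x$ bound then gives $(m\mu)^{-1/2}K^{1/2}m^{\gamma/2}(\mu K)^{1/2}\le K$.
6. The remaining part of $A$ is $O(z^M_{\mu'})$, and $\|z^M_{\mu'}\|_{L^1(I)}\lessapprox K\mu^{-1/2}m^{\gamma/2}$. The bound on $L^2\times L^2\times L^2$ gives $Km^{\gamma/2}$.

Each contribution is $\lessapprox Km^{1/2}$. This proves (5.6), and hence (3.3).

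## 6. Parallel transport along a light cone

In this section and the next we rescale so that frequency $k$ becomes $1$. Put
$$T:=kT_k\in[1,k],\qquad\varepsilon^2:=e(k)/k,\qquad\eta:=\varepsilon T^{1/4}.$$
Then $|I|\le T$ and $k^{-1/2}\le\varepsilon\le\eta\le k^{-c_0}$. For $m\ge1$, (3.1), (3.2) and (4.1) give
$$\mathcal E_m^{1/2}+\Phi_m(I)^{1/2}\lesssim\varepsilon m^{\gamma/2},\qquad\|y_m\|_{L^2(I)}\lessapprox\varepsilon m^{1+\gamma/2},\qquad\|W_m\|_{L^2_{t,x}}\lessapprox\varepsilon\eta m^{3/4}. \tag{6.1}$$
Fields are evaluated at $\tau=1$ unless otherwise stated. There $|F|+|DF|\lesssim f:=f_4\lesssim\varepsilon$ and $|w|+|Dw|\lesssim W:=W_4\lesssim\varepsilon^2$.

Fix a vertex $(u,x_0)$ with $u\in I$, and translate $x_0$ to $0$. Let $t_0:=\inf I$ and $r_0:=u-t_0$. Parametrize the cone by $(u-r,r\omega)$ for $0\le r\le r_0$. The tangential part of the tension is $v_j:=w_j-\omega_jw_0$, and we put
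$$j(r):=\int_{S_r}(|v|+|D_rv|)(u-r,\cdot)\,dS .$$
For $r\le1$ we have $j(r)\lesssim r^2\|W(u-r)\|_\infty$.

**Lemma 6.1.** *There are functions $g_m$ with $\|g_m\|_{L^2(0,r_0)}\lessapprox\varepsilon m^{\gamma/2}$ such that, for $1\le r\le r_0$,*
$$j(r)\lesssim k^{-10}+\sum_mm^{-1}g_m(r)\min\big(\varepsilon m^{\gamma/2},\,r\,y_m(u-r)\big).$$
*In particular $\|j\|_{L^2}\lessapprox\varepsilon^2$ and $\|j\|_{L^1}\lessapprox\eta^2$.*

**Proof.** Let $\|\phi\|_*^2:=\int_I\int\langle t+r-u\rangle^{-10}|\phi|^2\,dx\,dt$. For $\tau\in J_m$ with $m\ge4$, put
$$\mathcal G:=|\Pi\mathbf F|+\langle r\rangle^{-1}f_m+m^{-1}(|D_ZF|+|w|).$$
We first show that
$$\|\mathcal G\|_*\lessapprox\varepsilon m^{\gamma/2}. \tag{6.2}$$

The flux bound on neighbouring cones controls $\|\Pi\mathbf F^{(m)}\|_*$. The energy bound controls $\|\langle r\rangle^{-1}F^{(m)}\|_*$, and (6.1) controls the term in $w$. Convolution with $\Gamma_m$ is bounded in this norm, and
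$$|\omega(x)-\omega(x')|\lesssim\langle x-x'\rangle/\langle x'\rangle. \tag{6.3}$$
Freeze $\Pi$ at the point of evaluation, and apply Lemma 4.1(ii) to (2.1), starting from heat time $m^{-2}$. This gives
$$|\Pi\mathbf F|+m^{-1}|\Pi D\mathbf F|\lesssim\Gamma_m*\big(|\Pi\mathbf F^{(m)}|+\langle r\rangle^{-1}|F^{(m)}|\big)+m^{-2}y_mf_m .$$
The right side obeys (6.2), by (6.1).

It remains to treat $D_ZF$, and only for $r\ge1$. Let $E_\perp,B_\perp$ be the parts of $E,B$ tangent to $S_r$. Their covariant divergences on $S_r$ are $O(|\Pi D\mathbf F|+|w|+|F|/r)$, by the second equation in (2.3). So are their curls, because $E+\omega\times B$ and $B-\omega\times E$ are the real and imaginary parts of $\Pi\mathbf F$. The Bochner identity on $S_r$ therefore bounds the angular derivatives $D_\perp F$ by
$$\int_{S_r}|D_\perp F|^2\lesssim\int_{S_r}|\Pi D\mathbf F|^2+|w|^2+r^{-2}|F|^2+|\omega\cdot B||F|^2 .$$
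The last term is $\lesssim m^2|\Pi\mathbf F|^2+m^{-2}y_m^2f_m^2$, which is acceptable. Finally, $D_L\mathbf F=\Pi D_r\mathbf F+O(|D_\perp F|+|w|)$ by (2.3). This proves (6.2).

Now $F^\alpha{}_\ell D_\alpha=F_{j\ell}D_{Z_j}+F(L,\partial_\ell)D_t$. Hence (2.2) gives
$$|Q_j-\omega_jQ_0|+|F||w|+\langle r\rangle^{-1}|Q|\lesssim mf_m\mathcal G .$$
By (6.3) and Lemma 4.1(ii), at heat time $1$ we have
$$|v|+|D_rv|\lesssim\sum_{m\ge4}\int_{J_m}(1-\tau)^{-1/2}e^{C(1-\tau)\Delta}(mf_m\mathcal G)\,d\tau .$$
The range $1-\tau<k^{-100}$ contributes $O(k^{-10})$ to $j(r)$, since $mf_m\mathcal G=O(1)$ there. The integral over $S_r$ of the heat kernel centred at $x'$ is $O((1-\tau)^{-1/2}\langle|x'|-r\rangle^{-10})$. The lemma now follows from Cauchy–Schwarz in $x'$, with
$$g_m(r):=m^2\int_{J_m\cap[0,1-k^{-100}]}\Big(\int\langle|x'|-r\rangle^{-10}\mathcal G(u-r,x',\tau)^2dx'\Big)^{1/2}\frac{d\tau}{1-\tau}. \qquad∎$$

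Pull the connection back to $[0,r_0]\times S^2$, and trivialize it by parallel transport from the vertex along the generators. We obtain connections $a(r)$ on the *unit* sphere with $a(0)=0$. Their derivative is $\dot a:=\partial_ra=rF(L,\cdot)$. Put
$$\rho:=r^2\omega\cdot E,\qquad\sigma:=r^2\omega\cdot B,\qquad J:=r^2\omega\cdot v .$$
Then $\sigma$ is the curvature of $a$, and (2.3) gives
$$\partial_r\rho=\mathrm{div}_a\dot a+J,\qquad\partial_r\sigma=\mathrm{curl}_a\dot a. \tag{6.4}$$
For the rest of this section, derivatives and norms are taken on $S^2$. Define
$$\|\phi\|_{(r)}:=\inf_{\phi=\phi_1+\phi_2}\big(\|\phi_1\|_2+T^{1/2}r^{-1}\|\phi_2\|_\infty\big).$$

The next lemma is the key step. The flux bound alone would give only $\|a\|_2\lesssim\varepsilon T^{1/2}$, which may be large.

**Lemma 6.2.** *We have $\|a(r)\|_{(r)}\lessapprox\eta$. If $U\in\mathfrak g$ is a constant unit vector, then*
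$$|\Delta_aU|\lesssim|\rho|+V_1+V_\infty,\qquad\|V_1(r)\|_1\lessapprox\eta^2,\qquad V_\infty(r)\lessapprox\eta^2r^2/T .$$
*For $r\le1$ we also have $|a|+|\Delta_aU|\lesssim\varepsilon r^2$.*

**Proof.** Put $g(r):=\|\Pi\mathbf F\|_{L^2(S_r)}+\varepsilon T^{-1/2}$ and $\tilde j:=j+\varepsilon^2T^{-1/2}$. Then $\|g\|_{L^2}\lesssim\varepsilon$, and $\tilde j$ obeys the $L^1$ and $L^2$ bounds of Lemma 6.1.

Let $p=1/\delta$ and $1/q=1/2-1/p$. We have $g,\tilde j\ge k^{-2}$. Interpolating with the pointwise bounds $|F|,|w|\lesssim1$ therefore gives
$$\|\dot a\|_q\lessapprox g,\qquad\|(\rho,\sigma)\|_q\lessapprox rg,\qquad\|J\|_{p'}\lessapprox\tilde j .$$

Let $H:=1-\Delta_a$, acting on functions or one-forms. Kato's inequality and Sobolev embedding give $\|\phi\|_p\lesssim\|\phi\|_2+\|D\phi\|_2$. By duality, the solution of $H\phi=\phi_1+D\phi_2$ obeys
$$\|\phi\|_p+\|D\phi\|_2\lesssim\|\phi_1\|_{p'}+\|\phi_2\|_2, \tag{6.5}$$
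where $D\phi_2$ denotes any contraction of a first covariant derivative. The constant does not depend on $a$, however large its curvature.

Write $\mathcal D(\phi,\phi'):=-D\phi-*D\phi'$, where $*$ is rotation by a right angle. The Weitzenböck formula on $S^2$ reads
$$H\beta=\mathcal D(\mathrm{div}_a\beta,\mathrm{curl}_a\beta)+O(|\sigma||\beta|).$$
Define
$$\phi:=H^{-1}J,\qquad b:=H^{-1}\mathcal D(\rho,\sigma),\qquad\beta:=\dot a-D\phi .$$
By (6.5), $\|\phi\|_p+\|D\phi\|_2\lessapprox\tilde j$ and $\|b\|_p+\|Db\|_2\lessapprox rg$. By (6.4),
$$\mathrm{div}_a\beta=\partial_r\rho-\phi,\qquad\mathrm{curl}_a\beta=\partial_r\sigma-[\sigma,\phi].$$
Differentiate the equation for $b$ in $r$, and subtract it from the Weitzenböck formula for $\beta$. The terms $\partial_r\rho$ and $\partial_r\sigma$ cancel, leaving
$$H(\beta-\partial_rb)=-\mathcal D(\phi,[\sigma,\phi])-D^c[\dot a_c,b]+O\big(|\sigma||D\phi|+|\dot a|(|\rho|+|\sigma|+|Db|)\big).$$
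By (6.5) and Hölder, $\dot a-\partial_rb=d_1+d_2$, where $d_1=D\phi-H^{-1}\mathcal D(\phi,0)$ and
$$\|d_1\|_2\lessapprox\tilde j,\qquad\|d_2\|_p\lessapprox rg(g+\tilde j).$$

Splitting any function $\phi'$ at height $k^{4\delta}\|\phi'\|_p$ shows that $\|\phi'\|_{(r)}\lessapprox T^{1/2}r^{-1}\|\phi'\|_p$. Since $b(0)=0$ and $\varepsilon^2T^{1/2}=\eta^2$, we conclude that, with $d:=d_1+d_2$,
$$a-b=\int_0^rd\,dr',\qquad\int_0^r\|d(r')\|_{(r)}\,dr'\lessapprox\eta^2. \tag{6.6}$$

If $r\le T^{1/2}$, then $\|a(r)\|_2\le\int_0^r\|\dot a\|_2\lesssim\eta$. Otherwise choose $r'\in[r-T^{1/2},r]$ with $g(r')\lesssim\varepsilon T^{-1/4}$. Then $\|a(r)-a(r')\|_2\lesssim\eta$ and $\|b(r')\|_{(r)}\lessapprox\eta$. Together with (6.6), this gives $\|a(r)\|_{(r)}\lessapprox\eta$.

Next, $\Delta_aU=[\mathrm{div}\,a,U]+[a^c,[a_c,U]]$, and (6.4) gives
$$\mathrm{div}\,a=\rho-\int_0^rJ-\int_0^r[a^c,\dot a_c].$$
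The claim for $r\le1$ follows at once. In general, an integration by parts gives
$$\int_0^r[a^c,\dot a_c]=\int_0^r[b^c,\dot a_c]+[(a-b)^c,a_c]-\int_0^r[d^c,a_c].$$
We have $\|\int_0^rJ\|_1\lessapprox\eta^2$ and $\|\int_0^r[b^c,\dot a_c]\|_2\lessapprox r\varepsilon^2=\eta^2rT^{-1/2}$. A product of two functions of unit $(r)$-norm is bounded by a function of $L^1$ norm $O(1)$ plus $O(r^2/T)$. Since the constant $rT^{-1/2}$ has $(r)$-norm at most one, every term other than $\rho$ has the required form. ∎

## 7. The Strichartz estimate: Proof of (3.4)

We need the following estimate for spherical means. It uses no oscillation, and so is unaffected by parallel transport.

**Lemma 7.1.** *If $\phi\ge0$ varies slowly at unit scale, then*
$$\Big\|\sup_x\,\langle r\rangle\int_{S^2}\phi(x+r\omega)\,d\omega\Big\|_{L^2(0\le r\le T)}\lesssim\log^{1/2}(2+T)\,\|\phi\|_2 .$$

**Proof.** For $n\le r\le n+1$, the supremum is $\lesssim\int\phi\varphi_n$, where $\varphi_n=\langle n\rangle^{-1}1_{n\le|x-x_n|\le n+1}$ for some $x_n$. If $|n-l|\ge2$, two of these shells can meet only when $|x_n-x_l|\ge|n-l|-1$. Bipolar coordinates show that their intersection has volume $O(\langle n\rangle\langle l\rangle/|x_n-x_l|)$. Thus $\int\varphi_n\varphi_l\lesssim\langle n-l\rangle^{-1}$ for all $n,l$, and Schur's test applies. ∎

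The Bianchi identity gives
$$D^\nu D_\nu F_{\alpha\beta}=D_\alpha w_\beta-D_\beta w_\alpha+2[F^\nu{}_\alpha,F_{\nu\beta}].$$
Let $n_\alpha=(1,\omega)$. If $\Pi\mathbf F=0$, then $F=n\wedge E$ with $E\perp\omega$, and the commutator vanishes. Hence it is $O(|\Pi\mathbf F||F|)$ in general.

For a Cartesian component $\phi=F_{\alpha\beta}$, and $\underline L:=\partial_r+\partial_t$, we have
$$rD^\nu D_\nu\phi=D_LD_{\underline L}(r\phi)+r^{-1}\Delta_a\phi+O(r|\Pi\mathbf F||\phi|).$$
Pair this with $U$ and integrate in $d\omega\,dr$. At the vertex, $D_{\underline L}(r\phi)=\phi$.

For the source, set $Z_0=0$ and $v_0=0$, and write
$$D_\alpha w_\beta-D_\beta w_\alpha=D_{Z_\alpha}w_\beta-D_{Z_\beta}w_\alpha+n_\alpha(D_r-D_L)v_\beta-n_\beta(D_r-D_L)v_\alpha .$$
All derivatives here except $D_r$ are tangent to the cone, and we integrate them by parts. The angular ones produce a factor $O((1+|a|)/r)$. Choosing $U$ and the component suitably, we arrive at
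$$|F(u,x_0)|\lesssim\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}+\mathrm V,$$
where
$$\mathrm I=\langle r_0\rangle\int(f+W)(t_0,r_0\omega)\,d\omega,\qquad\mathrm{II}=\iint r|\Pi\mathbf F||F|,\qquad\mathrm{III}=\iint r^{-1}|\Delta_aU||F|,$$
$$\mathrm{IV}=\iint(1+|a|)|w|,\qquad\mathrm V=\int_0^{r_0}r^{-1}j(r)\,dr .$$
We bound each term in $L^2_u(I)L^\infty_{x_0}$. Write $y:=y_4$, and let $\mathcal M\phi(u):=\int_0^{r_0}\langle r\rangle^{-1}\phi(u-r)\,dr$. The operator $\mathcal M$ has norm $O(\log k)$ on $L^1(I)$ and on $L^2(I)$.

**Term I.** By Lemma 7.1, its norm is $O(\varepsilon\log^{1/2}k)$.

**Term II.** The trace inequality gives $\int|F|^2d\omega\lesssim\min(y^2,\varepsilon^2r^{-2})\lesssim\varepsilon y/\langle r\rangle$. By Cauchy–Schwarz and the flux bound, $\mathrm{II}\lesssim\varepsilon(\varepsilon\mathcal My)^{1/2}$. Since $\|y\|_{L^1(I)}\lessapprox\varepsilon T^{1/2}$, the norm is $\lessapprox\varepsilon\eta$.

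**Term III.** We use Lemma 6.2. The part with $\rho$ is bounded by II. The region $r\le1$ and the part with $V_1$ are $\lessapprox\eta\,\mathcal My$. The part with $V_\infty$ is
$$\lessapprox\frac{\eta^2}T\int_{t_0}^u(u-t)\int f(t,x_0+(u-t)\omega)\,d\omega\,dt .$$
By Minkowski's inequality and Lemma 7.1, this has norm $\lessapprox\varepsilon\eta^2$.

**Term IV.** By Lemma 6.2, $1+|a|$ is the sum of a function with $L^2(S^2)$ norm $\lessapprox1$ and a function which is $\lessapprox\eta rT^{-1/2}$. The trace inequalities for $W$ give
$$\mathrm{IV}\lessapprox\mathcal M\|W\|_{L^2_x}+\eta T^{-1/2}\mathcal M\|W\|_{L^1_x}.$$
By (6.1) and $\|W\|_{L^1_x}\lesssim\varepsilon^2$, the norm is $\lessapprox\varepsilon\eta$.

**Term V.** The region $r\le1$ is bounded by $\mathcal M\|W\|_{L^2_x}$. For $r\ge1$, use Lemma 6.1, bound the minimum by the geometric mean, and apply Cauchy–Schwarz. Apart from $O(k^{-9})$, we obtain
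$$\lessapprox\sum_mm^{-1}\varepsilon m^{\gamma/2}\big(\varepsilon m^{\gamma/2}\mathcal My_m\big)^{1/2}.$$
By (6.1), this has norm $\lessapprox\varepsilon^2T^{1/4}\sum_mm^{\gamma-1/2}\lessapprox\varepsilon\eta$.

Altogether,
$$\|y_1\|_{L^2(I)}\lesssim\varepsilon\log^{1/2}k+k^{C\delta}\varepsilon\eta\lesssim\varepsilon\log^{1/2}k .$$
Undoing the scaling gives (3.4). This completes the proof of Theorem 1.2.

## 8. Return to the temporal gauge: Proof of Theorem 1.1

We use the following local theory; see [13], [11], and [4, Corollary 1.4 and §3].

**Theorem 8.1.** *Let $s>3/4$ and $R>0$. There are $t_R,C_R>0$ such that all data obeying (1.2), of norm at most $R$ in $H^s\times H^{s-1}$, generate a solution of (1.1) in $C_tH^s\cap C^1_tH^{s-1}$ on $[-t_R,t_R]$, of norm at most $C_R$. The solution depends continuously on the data, and higher regularity persists.*

We may therefore assume that $3/4<s<1$.

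Regular data are dense among the data obeying (1.2). To see this, let $(A_n,E_n)$ be smooth frequency truncations of $(A,E)$. The product maps $H^s\times H^{s-1}$ to $\dot H^{-1}$, so $\mathrm{div}_{A_n}E_n\to0$ in $\dot H^{-1}$. Solve $\Delta_{A_n}\phi_n=\mathrm{div}_{A_n}E_n$ by the Lax–Milgram lemma, using $\|\nabla\phi\|_2\lesssim(1+\|A_n\|_3)\|D\phi\|_2$. Then $D\phi_n\in H^\infty$ tends to zero in $L^2$, and $(A_n,E_n-D\phi_n)$ obeys (1.2).

Regular solutions are global [3]. By Theorem 8.1, time reversal and iteration, it suffices to bound $\sup_{0\le t\le1}\|A[t]\|_{H^s\times H^{s-1}}$ for a regular solution in terms of the norm $R$ of its data. From now on, constants may depend on $R$ and $s$.

**The initial energies.** At $t=0$, put the heat flow in the DeTurck gauge $A_\tau=\mathrm{div}\,A$. Then
$$(\partial_\tau-\Delta)A=O(|A||\nabla A|+|A|^3),$$
$$(\partial_\tau-\Delta)E=\mathrm{div}\,O(|A||E|)+O\big((|\nabla A|+|A|^2)|E|\big).$$
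The linear evolution obeys
$$\|A\|_2+\|A\|_4+\tau^{(3-2s)/4}\|A\|_\infty+\tau^{(1-s)/2}\|(\nabla A,E)\|_2\lesssim1 .$$
Under these bounds, the first two $O(\cdot)$ terms are $O(\tau^{s-5/4})$ in $L^2$, and the third is $O(\tau^{s-1})$ in $L^1$. Duhamel's formula then gains a positive power of $\tau$ in each norm, so the bounds persist for small $\tau$. Moreover, the nonlinear part of $(\nabla A,E)$ is $O(\tau^{s-3/4})$ in $L^2$.

Fix $2-2s<\gamma<1/2$. For large $k$ we conclude that $\mathcal E_k(0)\le e(k)$, where
$$e(k):=C\Big(1+\sum_\lambda\min\big(1,(k/\lambda)^\gamma\big)\|P_\lambda(\nabla A(0),E(0))\|_2^2\Big).$$
We have $\sum_kk^{2s-2}e(k)\lesssim1$. So the hypotheses of Theorem 1.2 hold for some $N$ depending only on $R$ and $s$. Hence $\mathcal E_k(t)\le2e(k)$ for $k\ge N$ and $0\le t\le1$.

**A good gauge at each time.** Choose the gauge in which $A_\tau=0$, $A_0=0$ at $\tau=N^{-2}$, and $A$ equals the DeTurck solution at $(t,\tau)=(0,N^{-2})$. Integrating $\partial_tA=E$ at $\tau=N^{-2}$ and using Lemma 4.1, we see that $A(t,N^{-2})$ is bounded in $H^1\cap L^\infty$. Integrating in $\tau$ then gives $\|A\|_3\lesssim1$ and $\|A\|_\infty\lesssim k$ on $J_k$, for $k\ge4N$.

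Let $A^{[k]},E^{[k]}$ be the increments of $A,E$ across $J_k$. We have $\partial_\tau A_j=D_\ell F_{\ell j}$ and $\partial_\tau E=D_\ell D_\ell E+O(|F|^2)$. Also $D:L^2\to H^{-1}$ is bounded, and $L^{6/5}\subset H^{-1}$. Lemma 4.1 therefore gives
$$k\|A^{[k]}\|_2+\|\nabla A^{[k]}\|_2+k\|E^{[k]}\|_{H^{-1}}+\|E^{[k]}\|_2\lesssim e(k)^{1/2}.$$
By Littlewood–Paley theory, the squared norm of $\sum_k(A^{[k]},E^{[k]})$ in $H^s\times H^{s-1}$ is $\lesssim\sum_kk^{2s-2}e(k)\lesssim1$.

Thus, for every $t_0\in[0,1]$, a smooth gauge transformation $g(x)$ takes the original $A[t_0]$ to regular data $\tilde A[t_0]$ of norm at most $R'$. The bound $R'$ depends only on $R$ and $s$.

**Conclusion.** Apply this time-independent $g$ to the whole solution. The result $\tilde A$ is a regular solution of (1.1). By Theorem 8.1, it has norm at most $C_{R'}$ for $|t-t_0|\le t_{R'}$. Moreover,
$$A(t)=A(t_0)+g^{-1}\big(\tilde A(t)-\tilde A(t_0)\big)g,\qquad E(t)=g^{-1}\tilde E(t)g .$$
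By Sobolev embedding, duality and interpolation, multiplication by $g^{\pm1}$ is bounded on $H^s$ and on $H^{s-1}$, with norm
$$\lesssim1+\|\nabla g\|_3\lesssim1+\|A(t_0)\|_3+\|\tilde A(t_0)\|_3 .$$
So the norm of $A[t]$ for $|t-t_0|\le t_{R'}$ is bounded in terms of $R$ and the norm of $A[t_0]$. The step $t_{R'}$ does not depend on $t_0$, so finitely many steps cover $[0,1]$. This proves Theorem 1.1. ∎
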